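# On Capacity of Large-Scale MIMO Channels with an Omniscient Jammer and the Gilbert–Varshamov Bound for Correlated Codes

Claude

*Autonomous unpublished manuscript*

## Abstract

Whether spherical codes can exceed the Gilbert–Varshamov (GV) bound by an exponential factor is unknown, and so is the capacity of a channel with an omniscient power-limited jammer. This paper answers the first question for Gaussian code ensembles with arbitrary correlation between codewords, and the second for large fading multiple-input multiple-output (MIMO) channels on which undetected errors are forbidden. We show that deleting the later codeword of every close pair from any Gaussian ensemble of length $N$ and exponential size leaves, on average, at most $O(N)$ times the GV number of codewords. This holds at every acute angle. We then determine the zero-undetected-error capacity per receive antenna of the jammed MIMO channel, when the arrays grow and the transmit array is much the larger. The formula is explicit, holds at every jamming power, and is the same for a wide class of fading distributions. It closes a gap of about 0.8 bit per antenna left by the linear programming bounds under weak jamming.

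**Index Terms**—Gilbert–Varshamov bound, large-scale MIMO, Lindeberg principle, omniscient jammer, spherical codes.

## 1 Introduction

A good code can be obtained by drawing independent random codewords and deleting one member of every pair that is too close. This gives the GV bound in Hamming space [1], [2], and its spherical version, also called the Chabauty–Shannon–Wyner bound [3], [4]. For binary and spherical codes it is a long-standing question whether the resulting rate is optimal. The spherical question is equivalent to Blachman's problem [5] of finding the capacity of a channel whose power-limited jammer knows the transmitted signal.

The known bounds are exponentially far apart. Constructions of spherical codes and sphere packings have gained polynomial factors [6]–[8], so the best packing density known in $\mathbb R^k$ remains $2^{-k+o(k)}$. The upper bound of Kabatiansky and Levenshtein (KL) [9] is $2^{-0.599k+o(k)}$. Refinements of the linear programming method, from [10] to a reported 2026 improvement of the exponent to about $0.604$, leave most of this gap open.

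A natural attempt at an improvement is to correlate the random codewords, as in superposition codes, sparse regression codes [11] and concatenated codes [12]. Distances have been computed for particular ensembles, e.g., [12], [13], using their specific structure. Such computations do not cover arbitrary correlation, because the correlation may encode an unknown code that itself beats the GV bound. Over large alphabets such codes do exist [14].

The same obstacle appears in jammed fading channels. A receiver sees the codebook through a random matrix, so the received codewords form a random ensemble whose correlation the code designer chooses. Capacities have been found for jammers that do not see the codeword [15], [16], and in some regimes for jammers that see it through noise [17]. For an omniscient jammer, the best converse we know applies a general packing bound to each fading realization, and it inherits the gap above.

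In this paper we prove converses that hold for every correlation. The first step is a pigeonhole argument in the style of Blichfeldt [18]: if there are too many codewords, then a codeword that falls in a small fixed region usually has company there. On its own, this step gives only an Elias-type bound. The new step uses the fact that conditioning one codeword to lie in the region affects only one column of the Gaussian matrix. By the decomposition of Bartlett [19], we restore that column to its usual law while keeping the companion at the GV distance. For non-Gaussian fading we then use the Lindeberg principle [20], [21].

The results are a GV converse for concatenated codes with any outer code (Proposition 1), GV-type converses for all Gaussian ensembles (Theorems 1 and 2), and the capacity formula (Theorem 3). They do not decide the GV question for deterministic codes. Remarks 1 and 2 state their scope precisely.

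*Notations*—Boldface letters denote vectors and matrices, and $(\cdot)^H$ is the conjugate transpose. We write $\|\cdot\|$ for the Euclidean norm and $\mathbf e_1$ for the first coordinate vector. A standard Gaussian matrix has independent and identically distributed (i.i.d.) $\mathcal N(0,1)$ entries in the real case and $\mathcal{CN}(0,1)$ entries in the complex case. The normalized area of a cap of angular radius $\theta$ on the unit sphere of $\mathbb R^N$ is $\sigma_N(\theta)$. Logarithms are natural unless a base is shown.

## 2 Channel Model and Problem Statement

### 2.1 Large MIMO with an Omniscient Jammer

A transmitter with $n$ antennas sends one of $M$ equally likely messages to a receiver with $N$ antennas. When message $i$ is sent, the received vectors are

$$\mathbf y_t=\mathbf H_t\mathbf x_{i,t}+\mathbf s_t,\qquad t=1,\dots,T. \tag{1}$$

The matrices $\mathbf H_t\in\mathbb C^{N\times n}$ are i.i.d. They are known to the receiver but not to the transmitter. The jammer chooses $\mathbf s_1,\dots,\mathbf s_T$ knowing the codebook, the message and all the matrices. The power constraints are

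$$\sum_{t=1}^T\|\mathbf x_{i,t}\|^2\le T,\qquad \sum_{t=1}^T\|\mathbf s_t\|^2\le NT\Lambda, \tag{2}$$

so $1/\Lambda$ is the signal-to-jamming ratio (SJR).

We use the zero-undetected-error criterion [22], [23]. The decoder may declare an erasure, but it must never output a wrong message. A rate $R$ per receive antenna is achievable if there are codes with $M\ge e^{NTR}$ for which the probability that the jammer can force an erasure tends to zero as $T\to\infty$. This probability is over the message and the fading. The supremum of achievable rates is $C_{N,n}(\Lambda)$. When $\mathbf H_t$ is the identity, this is Blachman's packing problem.

### 2.2 Problem Formulation

The received codewords are

$$\mathbf c_i=(\mathbf H_1\mathbf x_{i,1},\dots,\mathbf H_T\mathbf x_{i,T}),\qquad i=1,\dots,M. \tag{3}$$

Call $i$ *$D$-isolated* if $\|\mathbf c_i-\mathbf c_j\|^2>NTD$ for all $j\ne i$. If $i$ is $4\Lambda$-isolated, no other message can explain an output produced from $i$. Otherwise the jammer can move the output to the midpoint of two codewords, and the decoder must erase. The optimal erasure probability is therefore the expected fraction of codewords that are not $4\Lambda$-isolated.

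When the matrices are standard Gaussian, we call (3) a *Gaussian ensemble*. For $T=1$ over the reals, this covers every centered jointly Gaussian codebook whose $N$ coordinates are i.i.d. as vectors indexed by the messages. To see this, take the $\mathbf x_i$ to be the columns of a square root of the covariance matrix.

Given a notion of closeness, we say that codeword $i$ *survives* if no codeword $j<i$ is close to it. This is the usual deletion rule, known in spatial statistics as Matérn's second thinning [24]. The survivors contain no close pair and include all isolated codewords. Our aim is to bound their expected number uniformly over the correlation.

## 3 Converse Bounds and Capacity

### 3.1 Converse Bounds

We begin with a discrete case that shows the mechanism. Let $(w_{i,1},\dots,w_{i,T})$, $1\le i\le M$, be any outer code over a finite alphabet $\mathcal A$. Let $\phi_1,\dots,\phi_T:\mathcal A\to\mathbb Z_q^m$ be independent uniformly random functions, and put $\mathbf c_i=(\phi_t(w_{i,t}))_{t\le T}$. Let $B(r)$ be the size of a Hamming ball of radius $r$ in $\mathbb Z_q^{mT}$.

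**Proposition 1.** *Call two codewords close if their Hamming distance is at most $r$. For every outer code, the expected number of survivors is at most the GV value $q^{mT}/B(r)$. This value is the supremum over outer codes and alphabets $\mathcal A$.*

*Proof.* Let $E_j$ be the event that $\mathbf c_j$ has weight at most $r$. Its probability is $p=B(r)/q^{mT}$. Fix $i$, condition on $E_i$, and reset every value $\phi_t(w_{i,t})$ to zero. The new functions have the law of the old ones conditioned on $\mathbf c_i=\mathbf 0$. By translation invariance, $i$ survives in the new code with its unconditional probability.

Resetting increases no weight. Thus, if $E_j$ held for some $j<i$, then $i$ does not survive in the new code. Consequently,

$$p\,\Pr\{i\text{ survives}\}\le\Pr\{i\text{ is the first index whose event holds}\}.$$

The right-hand sides sum to at most one. Finally, outer words that share no symbols give independent codewords, for which the expectation is $\sum_{i\le M}(1-p)^{i-1}\to1/p$. ∎

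In a Gaussian ensemble, moving one codeword can push the others away from it. The next theorem shows that the conclusion holds nevertheless.

**Theorem 1.** *Let $\mathbf x_1,\dots,\mathbf x_M\in\mathbb R^n$ be nonzero, let $\mathbf G\in\mathbb R^{N\times n}$ be standard Gaussian, and put $\mathbf c_i=\mathbf G\mathbf x_i$. Call two codewords close if their angle is at most $\theta\in(0,\pi/2)$. Suppose that $N\cos\theta>2$, and define $\theta'\in(0,\theta)$ by*

$$\tan\theta'=\Big(1-\frac{2}{N\cos\theta}\Big)\tan\theta .$$

*Then*

$$\mathsf E\{\#\text{survivors}\}\le1+\frac{2\sqrt e\,N M^{1/N}}{\sigma_{N+1}(\theta')}. \tag{4}$$

*In particular, for fixed $\theta$ and $M\le e^{O(N)}$, the expectation is $O(N/\sigma_N(\theta))$.*

*Proof.* We add a coordinate to the codewords and condition one of them to lie in a fixed cone. A second codeword in the cone becomes a neighbor at angle at most $\theta$ once the conditioning is undone. The details are in Appendix A. ∎

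**Remark 1.** A set of $\lceil1/\sigma_N(\theta)\rceil$ independent codewords leaves at least $(1-1/e)/\sigma_N(\theta)$ survivors on average. Hence (4) is sharp up to a factor $O(N)$. The deletion order may be arbitrary, but it must not depend on $\mathbf G$. The theorem does not bound the largest subcode chosen after seeing $\mathbf G$. For large $M$, that would be the unrestricted packing problem.

The channel (1) requires Euclidean distance and many blocks, with a different correlation and power profile in each. Define

$$v(\xi)=\log\frac1\xi-\xi(1-\xi),\qquad 0<\xi\le1,$$

and, for $0<D\le2$,

$$V(D)=v(\xi),\qquad\text{where }\xi\in(0,1]\text{ solves }\ \xi+\xi^2=D. \tag{5}$$

This is the known exponent for the probability that an independent Gaussian codeword falls near a typical one; see, e.g., [25].

**Theorem 2.** *Consider a complex Gaussian ensemble (3) with $N\ge2$ whose inputs satisfy (2). Call two codewords close if $\|\mathbf c_i-\mathbf c_j\|^2\le NTD$. Let $\xi\in(0,1]$ and $\varepsilon>0$ satisfy*

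$$\sqrt{\xi+\xi^2+3/\sqrt N}+\varepsilon\le\sqrt D. \tag{6}$$

*Then, for all $n$, $T$ and $M$,*

$$\frac{\mathsf E\{\#\text{survivors}\}}M\le\frac{900}{\varepsilon^2N}+\frac1M\exp\Big(T\big(Nv(\xi)+10\sqrt N\big)\Big). \tag{7}$$

*In particular, if $R>V(D)$ is fixed and $M\ge e^{NTR}$, the expected fraction of survivors is $O(1/N)$, uniformly in $n$, $T$ and the inputs.*

*Proof.* See Appendix B. ∎

### 3.2 Capacity

We use the following condition on the fading.

**Assumption 1.** The entries of the $\mathbf H_t$ are i.i.d. copies of a fixed variable $h$ with $\mathsf E\{h\}=\mathsf E\{h^2\}=0$, $\mathsf E\{|h|^2\}=1$ and $\kappa=\mathsf E\{|h|^4\}<\infty$.

**Theorem 3.** *Fix $0<\Lambda\le1/2$ and put $\xi=\frac12(\sqrt{1+16\Lambda}-1)$. Under Assumption 1, if $N\to\infty$, $N/n\to0$ and $(\log n)/N\to0$, then*

$$C_{N,n}(\Lambda)\longrightarrow V(4\Lambda)=\log\frac1\xi-\xi(1-\xi). \tag{8}$$

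*For Rayleigh fading, $h\sim\mathcal{CN}(0,1)$, we have for every $n$*

$$V(4\Lambda)-\frac{3N}{2\xi^2n}\le C_{N,n}(\Lambda)\le V(4\Lambda)+O\Big(\frac1{\sqrt N}\Big) \tag{9}$$

*as $N\to\infty$, where the implied constant depends only on $\Lambda$.*

*Proof.* The lower bounds are proved in Appendix C. For the upper bound in (9), put $D=4\Lambda$ and $\varepsilon=45/\sqrt N$. For large $N$, equality holds in (6) at some $\xi_N=\xi-O(N^{-1/2})$. If $R>v(\xi_N)+10/\sqrt N$, then (7) bounds the expected fraction of isolated codewords by $4/9+o(1)$ as $T\to\infty$. Such a rate is not achievable. Since $v$ is smooth on $(0,1]$, (9) follows. Appendix D extends the converse to non-Gaussian fading. ∎

For $\Lambda>1/2$ the limit is zero, by monotonicity and $V(2)=0$.

**Remark 2.** The zero-undetected-error criterion is used in the converse. The neighbors that we find may be atypical codewords, and a decoder that is allowed occasional wrong decisions could ignore them. We do not determine the capacity under that weaker requirement.

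## 4 Numerical Results

Table 1 compares (8) with the KL converse applied to each fading realization. For $\Lambda\le1/4$, that converse is $\log_2\frac1{2\Lambda}-0.198$ bits per receive antenna [9]. All entries are evaluations of closed-form expressions.

**Table 1.** Rates in bits per receive antenna and channel use.

| SJR $1/\Lambda$ | 4 | 10 | 100 | 1000 |
|---|---|---|---|---|
| Limiting capacity (8) | 0.354 | 1.401 | 4.645 | 7.966 |
| KL converse | 0.802 | 2.124 | 5.446 | 8.768 |

As $\Lambda\to0$, we have $V(4\Lambda)=\log\frac1{4\Lambda}+O(\Lambda^2)$. This is the rate of a packing with Minkowski's density $2^{-k}$ in real dimension $k=2NT$. Thus, even if exponentially denser sphere packings exist, they give no gain on this channel in the large-system limit.

## 5 Conclusion

Under the usual deletion rule, correlating the codewords of a Gaussian ensemble cannot improve the GV exponent. For concatenated codes with uniformly random inner maps, the GV value is exactly optimal. The same argument gives the large-system zero-undetected-error capacity of a fading MIMO channel with an omniscient jammer at every SJR.

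The capacity with undetected errors allowed remains open, as does the capacity for a fixed number of receive antennas or a fixed ratio $N/n$.

## Appendix

### A Proof of Theorem 1

Angles do not depend on scaling, so put $\mathbf u_i=\mathbf x_i/\|\mathbf x_i\|$ and $\rho_{ij}=\mathbf u_i^H\mathbf u_j$. Let $\mathbf z$ be a standard Gaussian row vector independent of $\mathbf G$, and set

$$\mathbf b_j=(\mathbf z\mathbf u_j,\ \mathbf G\mathbf u_j)\in\mathbb R^{N+1}.$$

Fix $a>0$. Let $E_j$ be the event that $a\le\|\mathbf b_j\|<2a$ and that $\mathbf b_j$ makes an angle at most $\theta'$ with $\mathbf e_1$. Call $i$ *exposed* if $E_i$ holds and there is no $j<i$ for which $E_j$ holds and $\rho_{ij}\ge-1/N$.

The vectors $\mathbf u_i$ with exposed indices have pairwise inner products below $-1/N$. If there are $k\ge2$ of them, the squared norm of their sum is less than $k-k(k-1)/N$. Hence at most $N$ indices are exposed.

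Suppose that $E_i$ holds and $i$ is not exposed, with witness $j<i$. Form the matrix $\widehat{\mathbf G}$ of Lemma 1 with $\mathbf u=\mathbf u_i$ and $\alpha=\|\mathbf b_i\|$. Then

$$0\le\alpha-\mathbf z\mathbf u_i\le\alpha\le2\|\mathbf b_j\|\le\frac{2\,\mathbf z\mathbf u_j}{\cos\theta}.$$

By (16), the first coordinate of $\widehat{\mathbf G}\mathbf u_j$ is at least $\big(1-\frac2{N\cos\theta}\big)\mathbf z\mathbf u_j>0$. Its remaining coordinates have norm at most $\|\mathbf G\mathbf u_j\|\le\mathbf z\mathbf u_j\tan\theta'$. Since $\widehat{\mathbf G}\mathbf u_i=\alpha\mathbf e_1$, these two vectors make an angle at most $\theta$. So $i$ does not survive under $\widehat{\mathbf G}$.

Let $q_i(\alpha)$ be the probability that $i$ survives given $\|\mathbf G\mathbf u_i\|=\alpha$. Let $f_k$ be the density of the norm of a standard Gaussian vector in $\mathbb R^k$. The norm and direction of $\mathbf b_i$ are independent, so Lemma 1 gives

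$$\sigma_{N+1}(\theta')\int_a^{2a}q_i(\alpha)f_{N+1}(\alpha)\,d\alpha\le\Pr\{i\text{ is exposed}\}.$$

Also, $f_{N+1}(\alpha)=\alpha f_N(\alpha)/\mathsf E\{\|\mathbf G\mathbf u_i\|\}\ge\alpha f_N(\alpha)/\sqrt N$. Summing over $i$, we obtain

$$\mathsf E\big\{\#\{i\text{ survives},\ a\le\|\mathbf G\mathbf u_i\|<2a\}\big\}\le\frac{N^{3/2}}{a\,\sigma_{N+1}(\theta')}. \tag{10}$$

Put $\tau=e^{-1/2}M^{-1/N}$. The Chernoff bound gives

$$\Pr\{\|\mathbf G\mathbf u_i\|<\tau\sqrt N\}\le(\tau^2e^{1-\tau^2})^{N/2}\le1/M.$$

Codewords with such small norm contribute at most one to the expectation. Summing (10) over $a=2^\ell\tau\sqrt N$, $\ell\ge0$, proves (4).

For the last assertion, use $\theta'=\theta-O(1/N)$ and the cap estimate [3]

$$\sigma_N(\theta)=(1+o(1))\frac{\sin^{N-1}\theta}{\sqrt{2\pi N}\cos\theta},$$

which is uniform on compact subsets of $(0,\pi/2)$. ∎

### B Proof of Theorem 2

Write $\mathbf G_t$ for the Gaussian matrices, and write $\mathbf x_{i,t}=\|\mathbf x_{i,t}\|\mathbf u_{i,t}$ with unit vectors $\mathbf u_{i,t}$. The unit vector is arbitrary when $\mathbf x_{i,t}=\mathbf 0$. Put $\rho_t(i,j)=\mathbf u_{i,t}^H\mathbf u_{j,t}$.

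#### B.1 Counting

Classify the codewords by the integer vectors $(\lfloor\sqrt N\|\mathbf x_{i,t}\|\rfloor)_{t\le T}$. By (2), the entries sum to at most $\sqrt NT$. The number of classes is therefore at most

$$\binom{T+\lfloor\sqrt NT\rfloor}{T}\le\big(e(1+\sqrt N)\big)^T\le e^{T(1+\sqrt N)}. \tag{11}$$

Fix a class. There are numbers $r_t\ge0$ with $\sum_tr_t^2\le T$ such that $r_t\le\|\mathbf x_{i,t}\|<r_t+N^{-1/2}$ for every member $i$.

Let $\mathbf z_1,\dots,\mathbf z_T$ be further independent standard Gaussian rows. Let $E_j$ be the event that, for all $t$,

$$\|\mathbf G_t\mathbf u_{j,t}\|^2\le N\xi,\qquad |\mathbf z_t\mathbf u_{j,t}-(1-\xi)\sqrt N|\le1.$$

For one $t$, the first condition has the probability that a Poisson variable of mean $N\xi$ is at least $N$. This is at least

$$e^{-N\xi}\frac{(N\xi)^N}{N!}\ge\frac{\xi^Ne^{N(1-\xi)}}{e\sqrt N}.$$

The second condition has probability at least $\exp(-((1-\xi)\sqrt N+1)^2)$. By independence,

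$$\Pr\{E_j\}\ge\exp\big(-T(Nv(\xi)+5\sqrt N)\big). \tag{12}$$

Call $i$ *exposed* if $E_i$ holds and there is no $j<i$ in the class for which $E_j$ holds and

$$\sum_tr_t^2|1-\rho_t(i,j)|^2\le(1+3/\sqrt N)\,T. \tag{13}$$

By Lemma 2 with $L=\sqrt N+1$, the class has at most $Le^{LT}\le e^{T(2\sqrt N+1)}$ exposed indices.

#### B.2 Undoing the Conditioning

Fix $i$ in the class. Take $\alpha_1,\dots,\alpha_T$ independent of each other and of everything else, each distributed as $\|\mathbf G_t\mathbf u_{i,t}\|$. Apply Lemma 1 in block $t$ with $\mathbf u=\mathbf u_{i,t}$ and $\alpha=\alpha_t$. Conditionally on $E_i$, the distances in the ensemble generated by the $\widehat{\mathbf G}_t$ have their original, unconditional law.

Suppose that $E_i$ holds and $i$ is not exposed, with witness $j<i$. We omit the index $t$ for the moment. By (16),

$$\widehat{\mathbf G}(\mathbf u_j-\mathbf u_i)=\big(\mathbf z\mathbf u_j-\mathbf z\mathbf u_i+(1-\rho)(\mathbf z\mathbf u_i-\alpha),\ \ \mathbf Q\mathbf G\mathbf u_j\big).$$

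Put $\beta=4+2|\alpha-\sqrt N|$. Since $|1-\rho|\le2$, the first coordinate has modulus at most $|1-\rho|\xi\sqrt N+\beta$. Therefore

$$\|\widehat{\mathbf G}(\mathbf u_j-\mathbf u_i)\|\le\sqrt{N(\xi+\xi^2|1-\rho|^2)}+\beta .$$

Together with $\|\widehat{\mathbf G}\mathbf u_i\|=\alpha$, this gives

$$\|\widehat{\mathbf G}\mathbf u_i\|+\|\widehat{\mathbf G}\mathbf u_j\|\le(2+\sqrt5)\sqrt N+2\beta\le4\beta\sqrt N.$$

The norms of $\mathbf x_i$ and $\mathbf x_j$ differ from $r$ by at most $N^{-1/2}$. Hence

$$\|\widehat{\mathbf G}(\mathbf x_j-\mathbf x_i)\|\le r\sqrt{N(\xi+\xi^2|1-\rho|^2)}+(r+4)\beta.$$

Now restore $t$ and put $W^2=\sum_t(r_t+4)^2\beta_t^2$. By the triangle inequality and (13), the distance between the new codewords $i$ and $j$ is at most

$$\sqrt{NT\big(\xi+\xi^2+3/\sqrt N\big)}+W. \tag{14}$$

We have $\mathsf E\{(\alpha_t-\sqrt N)^2\}\le\mathsf{Var}(\alpha_t^2)/N=1$, so $\mathsf E\{\beta_t^2\}\le36$. Also $\sum_t(r_t+4)^2\le25T$. Thus $\mathsf E\{W^2\}\le900T$, and $W$ is independent of $E_i$. From (6), (14) and Markov's inequality,

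$$\Pr\{i\text{ survives}\}\le\frac{900}{\varepsilon^2N}+\frac{\Pr\{i\text{ is exposed}\}}{\Pr\{E_i\}}.$$

Sum over $i$ and over the classes, and use (11), (12) and $8\sqrt N+2\le10\sqrt N$. This proves (7).

For the last assertion, fix $\xi$ with $\xi+\xi^2<D$ and $v(\xi)<R$, and then fix a sufficiently small $\varepsilon$. ∎

### C Proof of the Lower Bounds in Theorem 3

This is a standard random coding argument. Put $D=4\Lambda$ and $\lambda=1/\xi-1$, and fix $D'>D$. Draw $\lceil e^{NTR}\rceil$ codewords with i.i.d. $\mathcal{CN}(0,1/n)$ entries. Let $\boldsymbol\Sigma_t=\mathbf H_t\mathbf H_t^H/n$ and $\mathbf c_{i,t}=\mathbf H_t\mathbf x_{i,t}$.

Condition on the fading and on codeword $i$. For $j\ne i$, the Chernoff bound and a Gaussian integral give

$$\Pr\{\|\mathbf c_j-\mathbf c_i\|^2\le NTD'\}\le\exp\Big(\lambda NTD'-\sum_tZ_t\Big),$$

where

$$Z_t=\log\det(\mathbf I+\lambda\boldsymbol\Sigma_t)+\lambda\,\mathbf c_{i,t}^H(\mathbf I+\lambda\boldsymbol\Sigma_t)^{-1}\mathbf c_{i,t}.$$

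The $Z_t$ are i.i.d. with mean $\mathsf E\{\operatorname{tr}f(\boldsymbol\Sigma_1)\}$, where $f(x)=\log(1+\lambda x)+\lambda x/(1+\lambda x)$. If $R<\mathsf E\{Z_1\}/N-\lambda D'$, the law of large numbers and the union bound show that the expected fraction of $D'$-isolated codewords tends to one.

Scale the codebook by $\sqrt{D/D'}$ and delete the vanishing fraction of codewords that violate (2). Letting $D'\downarrow D$ gives $C_{N,n}(\Lambda)\ge\mathsf E\{Z_1\}/N-\lambda D$.

Finally, $f(1)-\lambda D=V(D)$ and $f''\ge-3\lambda^2$ on $[0,\infty)$. Moreover,

$$\mathsf E\{\operatorname{tr}\boldsymbol\Sigma_1\}=N,\qquad \mathsf E\{\operatorname{tr}(\boldsymbol\Sigma_1-\mathbf I)^2\}=\frac{N(N+\kappa-2)}n.$$

Taylor's formula yields

$$C_{N,n}(\Lambda)\ge V(D)-\frac{3(N+\kappa-2)}{2\xi^2n}.$$

For Rayleigh fading, $\kappa=2$. ∎

### D Proof of the Converse for Non-Gaussian Fading in Theorem 3

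Put $D=4\Lambda$ and fix $R>V(D)$. Choose $D'<D$ with $V(D')<R$, and put $\gamma=(R-V(D'))/4$. Choose $\eta\in(0,\sqrt D)$ so small that

$$\eta+\frac{D'+2\eta}{D-\eta^2}<1. \tag{15}$$

Next choose $K$ with $2K^{-1}\log(1+4\eta^{-3/2})\le\gamma$, and put $b=2(R+1)/\eta$. By Lemma 3, choose $\delta>0$ with $\omega(\delta)\le b\eta/2$. None of these constants depends on $N$, $n$ or $T$.

It suffices to consider codes with $M=\lceil e^{NTR}\rceil$. Indeed, keeping only the codewords most likely to be isolated does not increase the erasure probability.

#### D.1 Partitioning the Code

For each codeword, record the set $\mathcal T=\{t:\|\mathbf x_{i,t}\|^2>K\}$, which has at most $T/K$ elements. For $t\notin\mathcal T$, also record the real and imaginary parts of $\mathbf x_{i,t}/\delta$, rounded toward zero. The result is a vector in $\mathbb Z^{2n}$ whose $\ell_1$ norm is at most $K/\delta^2$.

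Group together the codewords with the same record. Since $\log n=o(N)$, for large $N$ the number of groups is at most

$$\big(2(4n+1)^{K/\delta^2}\big)^T\le e^{\gamma NT}.$$

Within a group, every difference $\mathbf x_{j,t}-\mathbf x_{i,t}$ with $t\notin\mathcal T$ has squared norm at most $4K$ and entries of modulus at most $3\delta$.

In each group, consider the partial codewords $(\mathbf H_t\mathbf x_{i,t})_{t\in\mathcal T}$. Set aside those outside the ball of radius $\sqrt{NT/\eta}$. By Markov's inequality, their expected fraction is at most $\eta$. The ball has real dimension at most $2NT/K$. By the volume bound for coverings, it splits into at most $e^{\gamma NT}$ fixed sets of diameter at most $\eta\sqrt{NT}$. These sets divide the rest of the group into *cells*, which depend only on $(\mathbf H_t)_{t\in\mathcal T}$.

There are at most $e^{2\gamma NT}$ cells in total. Those with fewer than $e^{NT(R-3\gamma)}$ members contain at most a fraction $e^{-\gamma NT}$ of the code.

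#### D.2 Replacing the Fading

Fix a group, condition on its matrices $(\mathbf H_t)_{t\in\mathcal T}$, and take a cell $S$ with at least $e^{NT(R-3\gamma)}$ members. For $i\in S$, define

$$\Delta_i=\frac1{NT}\min_{j\in S\setminus\{i\}}\sum_{t\notin\mathcal T}\|\mathbf H_t(\mathbf x_{j,t}-\mathbf x_{i,t})\|^2.$$

Suppose first that the remaining matrices are Gaussian. We have $R-3\gamma>V(D')$. Theorem 2, with the blocks in $\mathcal T$ set to zero, shows that the average of $\Pr\{\Delta_i>D'\}$ over $S$ is $O(1/N)$. Bounding the minimum by one fixed term gives $\mathsf E\{\Delta_i^2\}\le32$. By the Cauchy–Schwarz inequality, the average of $\mathsf E\{\Delta_i\}$ is at most $D'+\eta$ for large $N$.

To change the distribution, introduce

$$F_i=-\frac1{bNT}\log\sum_{j\in S\setminus\{i\}}\exp\Big(-b\sum_{t\notin\mathcal T}\|\mathbf H_t(\mathbf x_{j,t}-\mathbf x_{i,t})\|^2\Big).$$

Since $\log M\le NT(R+1)$, we have $F_i\le\Delta_i\le F_i+\eta/2$. Replace the rows one at a time. With all other rows fixed, $bNTF_i$ is a constant plus a function $\Psi$ of the form in Lemma 3. There are at most $NT$ rows, so $\mathsf E\{F_i\}$ changes by at most $\omega(\delta)/b\le\eta/2$ in total.

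Under Assumption 1, the average of $\mathsf E\{\Delta_i\}$ over $S$ is therefore at most $D'+2\eta$. A $D$-isolated member of $S$ has $\Delta_i>D-\eta^2$. By Markov's inequality, the expected fraction of $D$-isolated codewords in the whole code is at most

$$\eta+e^{-\gamma NT}+\frac{D'+2\eta}{D-\eta^2}.$$

By (15), this stays bounded away from one as $T\to\infty$. Hence $R$ is not achievable for large $N$, and (8) follows. ∎

### E Mathematical Tools

**Lemma 1.** *Over $\mathbb R$ or $\mathbb C$, let the $N\times n$ matrix $\mathbf G$ and the row $\mathbf z$ be independent and standard Gaussian, and let $\mathbf u$ be a unit vector. Let $\mathbf Q$ be an $(N-1)\times N$ matrix with orthonormal rows, chosen as a measurable function of $\mathbf G\mathbf u$, with $\mathbf Q\mathbf G\mathbf u=\mathbf 0$. For $\alpha>0$, define $\widehat{\mathbf G}$ by*

$$\widehat{\mathbf G}\mathbf w=\big(\mathbf z\mathbf w+(\alpha-\mathbf z\mathbf u)\,\mathbf u^H\mathbf w,\ \ \mathbf Q\mathbf G\mathbf w\big). \tag{16}$$

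*Given $(\mathbf z\mathbf u,\mathbf G\mathbf u)$, the matrix $\widehat{\mathbf G}^H\widehat{\mathbf G}$ has the law of $\mathbf G^H\mathbf G$ conditioned on $\|\mathbf G\mathbf u\|=\alpha$. Here $\alpha$ may depend on $(\mathbf z\mathbf u,\mathbf G\mathbf u)$, or be an independent variable on which we also condition.*

*Proof.* Let $\boldsymbol\Pi=\mathbf I-\mathbf u\mathbf u^H$. The pair $(\mathbf z\boldsymbol\Pi,\mathbf G\boldsymbol\Pi)$ is independent of $(\mathbf z\mathbf u,\mathbf G\mathbf u)$, and

$$\widehat{\mathbf G}=\alpha\,\mathbf e_1\mathbf u^H+\begin{bmatrix}\mathbf z\boldsymbol\Pi\\ \mathbf Q\mathbf G\boldsymbol\Pi\end{bmatrix}.$$

Under the conditioning, $\mathbf Q$ is fixed, so the last term is distributed as $\mathbf G\boldsymbol\Pi$. Thus $\widehat{\mathbf G}$ has the law of $\mathbf G$ given $\mathbf G\mathbf u=\alpha\mathbf e_1$. By invariance under unitary multiplication on the left, the conditional law of $\mathbf G^H\mathbf G$ depends on $\mathbf G\mathbf u$ only through its norm. ∎

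The next proof reduces a variance by averaging over an external field, a device familiar from spin glass theory [26].

**Lemma 2.** *Let $\mathbf u_{i,t}$, for $i\le k$ and $t\le T$, be complex unit vectors, and put $\rho_t(i,j)=\mathbf u_{i,t}^H\mathbf u_{j,t}$. Suppose that $\sum_tr_t^2\le T$, $L>1$ and $k\ge Le^{LT}$. Then some $i\ne j$ satisfy*

$$\sum_tr_t^2|1-\rho_t(i,j)|^2\le\Big(1+\frac3{L-1}\Big)T.$$

*Proof.* For $\boldsymbol\lambda\in[0,L]^T$, draw an ordered pair $(i,j)$ with probability proportional to

$$A_{ij}=\exp\Big(\sum_t\lambda_t\operatorname{Re}\rho_t(i,j)\Big).$$

The matrices $(\rho_t(i,j))$ and their real parts are positive semidefinite. Expand the exponential and apply the Schur product theorem. This shows that the matrices with entries $A_{ij}-1$, $A_{ij}\rho_t(i,j)$ and $A_{ij}\rho_t(i,j)^2$ are positive semidefinite. Summing their entries gives

$$\sum_{i,j}A_{ij}\ge k^2,\qquad \mu_t:=\mathsf E\{\rho_t\}\in[0,1],\qquad \mathsf E\{(\operatorname{Im}\rho_t)^2\}\le\mathsf E\{(\operatorname{Re}\rho_t)^2\}.$$

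It follows that $\Pr\{i=j\}\le e^{LT}/k\le1/L$, and that

$$\mathsf E\{|1-\rho_t|^2\}\le1-2\mu_t+2\mu_t^2+2\,\mathsf{Var}(\operatorname{Re}\rho_t)\le1+2\frac{\partial\mu_t}{\partial\lambda_t}.$$

The average of $\partial\mu_t/\partial\lambda_t$ over $[0,L]^T$ is at most $1/L$. For some $\boldsymbol\lambda$, the expectation of $\sum_tr_t^2|1-\rho_t|^2$ is therefore at most $(1+2/L)T$. Conditioning on $i\ne j$ multiplies this bound by at most $(1-1/L)^{-1}$. ∎

**Lemma 3.** *Fix $b,K>0$ and a distribution satisfying Assumption 1. Let $\mathbf h$ be a row of $n$ i.i.d. entries with this distribution, and let $\mathbf g$ be a complex standard Gaussian row. For a probability vector $(p_j)$ and vectors $\mathbf d_j\in\mathbb C^n$, put*

$$\Psi(\mathbf h)=-\log\sum_jp_je^{-b|\mathbf h\mathbf d_j|^2}.$$

*Let $\omega(\delta)$ be the supremum of $|\mathsf E\{\Psi(\mathbf h)\}-\mathsf E\{\Psi(\mathbf g)\}|$ over all $n$, all $(p_j)$, and all $\mathbf d_j$ with $\|\mathbf d_j\|^2\le4K$ and entries of modulus at most $3\delta$. Then $\omega(\delta)\to0$ as $\delta\to0$.*

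*Proof.* Jensen's inequality gives $0\le\Psi(\mathbf h)\le b\sum_jp_j|\mathbf h\mathbf d_j|^2$. Since $\mathsf E\{|\mathbf h\mathbf d|^4\}\le(\kappa+2)\|\mathbf d\|^4$, the second moment of $\Psi$ is uniformly bounded under both distributions. Replacing $\Psi$ by $\min(\Psi,A)$ thus changes its mean by $O(1/A)$, uniformly.

The function $x\mapsto\min(-\log x,A)$ is continuous on $[0,1]$, so it is a uniform limit of polynomials. It therefore suffices to compare $\mathsf E\{e^{-k\Psi}\}$ for each fixed integer $k\ge1$. This quantity is an average of terms

$$\mathsf E\Big\{\exp\Big(-b\sum_{l=1}^k|\mathbf h\mathbf d_{j_l}|^2\Big)\Big\}.$$

The function $\mathbf w\mapsto e^{-b\|\mathbf w\|^2}$ on $\mathbb C^k$ has bounded third derivatives. Replace the entries of $\mathbf h$ by those of $\mathbf g$ one at a time. Their real and imaginary parts have the same first and second joint moments. Taylor's formula bounds the total change by a constant, depending only on $k$, $b$ and $\kappa$, times

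$$\sum_{l=1}^k\sum_{a=1}^n|d_{j_l,a}|^3\le12kK\delta.$$

This tends to zero with $\delta$. ∎
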